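# Kolyvagin's conjecture for modular forms from one Selmer basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Longo, Pati and Vigni that the Kolyvagin system of Heegner cycles is non-zero modulo $p$. The proof pairs Kolyvagin classes with one fixed basis of the Selmer group and uses that local Tate pairings sum to zero. It needs no triangulation, base locus or Poitou–Tate existence theorem. We also show that the original statement omits a necessary condition on Tamagawa factors, so our proof covers every case in which that statement is true.

## 1. Introduction

### The theorem

Let $f$ be a newform of even weight $k\ge4$ on $\Gamma_0(N)$, with $N$ square-free and Hecke eigenvalues $a_r$. Fix a prime $\mathfrak p$ of its Hecke field above $p\nmid N$, where $p>k+1$. Let $K$ be an imaginary quadratic field of discriminant prime to $Np$. Write $N=N^+N^-$, where the primes of $N^+$ split in $K$ and those of $N^-$ are inert. Assume that $N^-$ has an even number of prime factors.

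Put $b_r=r^{1-k/2}a_r$, so that $b_r=\pm1$ for primes $r\mid N$. Let $V$ be the self-dual residual representation of $f$, realised over its trace field $F$. Frobenius at $r\nmid Np$ has trace $b_r$ and determinant $r$ on $V$. We assume the hypotheses of [LPV]:

**(H)**
- $f$ is ordinary at $\mathfrak p$.
- $V$ is absolutely irreducible over $\mathbf Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.
- $V$ is ramified at each $r\mid N^+$ with $r\equiv1 \pmod p$, and at each $r\mid N^-$ with $r\equiv\pm1\pmod p$.
- $V$ is ramified at some prime dividing $N$.

A prime $q\nmid Np$ that is inert in $K$ is *admissible* if $q^2\not\equiv1$ and $b_q\equiv\pm(q+1)$ modulo $\mathfrak p$. An inert prime $\ell\nmid Np$ is a *Kolyvagin prime* if $\ell+1\equiv b_\ell\equiv0$.

The letters $S,T$ denote square-free products of admissible primes, and $n$ denotes a square-free product of Kolyvagin primes. We call $T$ *indefinite* if it has an even number of prime factors, and *definite* otherwise. For indefinite $S$, let $c_n(S)$ be the mod $\mathfrak p$ Kolyvagin class coming from the Shimura curve of discriminant $N^-S$ (see §2).

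Call $r\mid N^+$ a *Tamagawa prime* if $b_r=+1$ and $V$ is unramified at $r$. This says that the Tamagawa factor of $f$ at $r$ is divisible by $\mathfrak p$.

**Theorem.** *Assume (H), and let $S$ be indefinite.*

**(a)** *If there is no Tamagawa prime, then $c_n(S)\neq0$ for some $n$. More precisely, let $d^\pm$ be the dimensions of the eigenspaces of complex conjugation on the Selmer group $\operatorname{Sel}(S)$ of §3. Then $d^++d^-$ is odd, and $n$ can be taken with $\max(d^+,d^-)-1$ prime factors.*

**(b)** *If there is a Tamagawa prime, then $c_n(S)=0$ for every $n$.*

Theorem A of [LPV] asserts the non-vanishing under (H) alone. But (H) allows Tamagawa primes (§6), so by (b) they must be excluded. The slip is in the rank one step of [LPV]: the second sum in (Q4) below is taken there over all primes of the level, instead of the inert ones. In case (b) we make no claim about classes modulo higher powers of $\mathfrak p$.

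The obstruction is known in weight two [J]. The hypotheses of [Z], of [DR] and of [LPV, Theorem B] already exclude it.

### Earlier proofs and what is new

W. Zhang [Z] proved the weight two theorem by the congruence method of Bertolini–Darmon [BD]. Longo–Pati–Vigni [LPV] carried his argument to higher weight, using work of Wang [W]. Da Ronche [DR] did so at non-ordinary primes. This argument first proves a parity theorem and the rank one case. It then triangulates the Selmer group and its relaxation at the base locus of the Kolyvagin system, and ends with an induction on the rank.

Sweeting [Sw] works in weight two under weaker hypotheses. She introduced the elements $\lambda_n(T)$ used below, and the plan of removing admissible primes one at a time while adding Kolyvagin primes. We follow that plan. Her proof uses a patched form of Howard's theory of bipartite Euler systems [Ho], which ties the non-vanishing of each class to the rank of a Selmer group modified at both kinds of primes.

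Other proofs use anticyclotomic main conjectures [Ki, BCGS] or Hida families [LV].

The simplification here is that **one basis of $\operatorname{Sel}(S)$, fixed at the start, supplies every test class**. We keep each basis vector locally trivial at all Kolyvagin primes introduced before it is used. As a result:

- No Selmer group is modified at a Kolyvagin prime, and the transverse local condition never appears.
- No auxiliary class is constructed by global duality, and no change of Selmer rank is computed along the way.
- No structure theorem, rigidity theorem, parity theorem or rank one theorem is used. Parity and the rank one case come out of the proof.

The whole argument is §5. It rests on two routine lemmas, proved in §§3–4, and on the arithmetic results of §2, which [LPV] also takes from the literature. Part (b) is not needed for part (a).

## 2. Quoted results

We extend scalars from $F$ to $\bar F$ when needed. A global class *vanishes at* $v$ if its localisation at $v$ is zero. An *eigenclass* is an eigenvector for complex conjugation, and its *sign* is its eigenvalue.

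Let $H_n$ be the ring class field of conductor $n$, and put $\mathcal G_n=\operatorname{Gal}(H_n/K)$. For $\ell\mid n$, let $\sigma_\ell$ be the Artin symbol of a generator of $(\mathcal O_K/\ell)^\times/(\mathbf Z/\ell)^\times$. Put
$$D_\ell=\sum_{i=1}^{\ell}i\sigma_\ell^i,\qquad \mathcal D_n=\sum_\sigma\sigma\prod_{\ell\mid n}D_\ell,$$
where $\sigma$ runs over lifts to $\mathcal G_n$ of the elements of $\mathcal G_1$.

**(Q1) Level raising and multiplicity one** ([DT]; [W, Theorems 2.9 and 2.12]; [Ch, §6]; [CH]). For every $T$ there is a newform $f_T$ of weight $k$ and level $NT$ whose eigenvalues at primes not dividing $T$ are congruent to those of $f$. Its residual eigensystem has multiplicity one at level $N^+$ on the quaternion algebra of discriminant $N^-T$. Thus the residual objects below do not depend, up to scalars, on the choice of lift.

Let $\Lambda_T$ be the self-dual Galois lattice of $f_T$, over a valuation ring $\mathcal O$ with uniformiser $\varpi$. Its reduction is $V$. At each prime dividing $pNT$ there is a local exact sequence
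$$0\to\Lambda^+\to\Lambda_T\to\Lambda^-\to0$$
with $\Lambda^\pm$ free of rank one. At $p$, inertia acts on $\Lambda^-$ by the $(1-k/2)$-th power of the cyclotomic character. At $r\mid NT$, the lattice $\Lambda_T$ is ramified, $\Lambda^+=\Lambda^-(1)$, and $\Lambda^-$ is unramified with Frobenius eigenvalue $b_r(f_T)=\pm1$ [Ca].

**(Q2) Kolyvagin classes** ([Ne, §§6–11]; [EV, Proposition 5.7]; [Ni]). For indefinite $T$, Heegner cycles give classes $y_n(T)$ in the Bloch–Kato Selmer group of $\Lambda_T$ over $H_n$. There is a unique $c_n(T)\in H^1(K,V)\otimes\bar F$ restricting to $\mathcal D_ny_n(T)$ modulo $\varpi$. For a Kolyvagin prime $\ell\nmid n$:

- **(K1)** $c_n(T)$ and $c_{n\ell}(T)$ lie in opposite eigenspaces of complex conjugation.
- **(K2)** If $c_n(T)$ is non-zero at $\ell$, then $c_{n\ell}(T)$ is ramified at $\ell$.

*Remark.* Some sources state (K2) with a non-degeneracy condition on $a_\ell\pm(\ell+1)$. It is not needed. Let $\varphi$ be Frobenius at $\ell$ and put $b=b_\ell(f_T)$. Normalise the cycles so that the norm relation reads $\operatorname{cor}y_{n\ell}=b\,y_n$. Let $u',u\in\Lambda_T$ be the values at $\varphi^2$ of cocycles representing $\mathcal D_ny_{n\ell}$ and $\mathcal D_ny_n$. By the computation in [Ne, §9], the value of $c_{n\ell}$ on a generator of tame inertia is $\pm w$ modulo $\varpi$, where
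$$(\varphi^2-1)w=(\ell+1)u'-bu.$$
The congruence relation gives $u'\equiv\varphi u$ modulo $(\varphi^2-1)\Lambda_T$. Cayley–Hamilton gives $(\ell+1)\varphi-b=\ell\varphi^{-1}(\varphi^2-1)$. Since $\varphi^2-1$ is injective on $\Lambda_T$, we get $w\equiv-\varphi^{-1}u\pmod\varpi$. This is (K2).

**(Q3) Reciprocity laws** ([W, Theorems 3.4 and 3.6]; [Ch, §8]). For definite $T$, let $\theta_n(T)\in\bar F[\mathcal G_n]$ be the reduced theta element of $f_T$. Its coefficient at $\sigma^{-1}$ is the value of the primitive quaternionic form of $f_T$ at the $\sigma$-translate of a Gross point of conductor $n$.

An admissible prime $q\nmid T$ splits completely in $H_n/K$. The unramified part of $\bigoplus_{w\mid q}H^1(H_{n,w},V)$, and the quotient by it, are free of rank one over the group ring. The laws are as follows.

- For definite $T$, the image of $y_n(Tq)$ in the quotient is $\theta_n(T)$ times a generator.
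- For indefinite $T$, the image of $y_n(T)$ in the unramified part is $\theta_n(Tq)$ times a generator.

Put $\lambda_n(T)=\mathcal D_n\theta_n(T)$. Applying $\mathcal D_n$ to the two laws gives:

- **(R1)** For definite $T$: $c_n(Tq)$ is ramified at $q$ if and only if $\lambda_n(T)\ne0$.
- **(R2)** For indefinite $T$: $c_n(T)$ is non-zero at $q$ if and only if $\lambda_n(Tq)\ne0$.

**(Q4) Central values.** Let $A_T=\Lambda_T\otimes\mathbf Q_p/\mathbf Z_p$. Let $L_T$ be $L(f_T/K,k/2)$ divided by Hida's canonical period. For a place $v\nmid p$ of $K$, let $t_v$ be the length of the Frobenius invariants of $H^1(I_v,\Lambda_T)_{\rm tors}$.

If the Bloch–Kato Selmer group $H^1_f(K,A_T)$ is finite, then $L_T\ne0$ and
$$\operatorname{ord}_\varpi L_T=\operatorname{length}H^1_f(K,A_T)+\sum_{v\mid NT}t_v .$$
This is due to Kato and Skinner–Urban [Ka, SU]; see [W, Theorems 4.5 and 4.6].

For definite $T$, let $\Theta_T\in\mathcal O$ be the sum of the coefficients of the unreduced theta element of conductor $1$. Then
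$$\operatorname{ord}_\varpi L_T=2\operatorname{ord}_\varpi\Theta_T+\sum_{v\mid N^-T}t_v .$$
This is the formula of Chida–Hsieh ([CH]; [W, Theorem 3.1]) combined with the period comparison of Kim–Ota [KO, Theorem 1.1].

*On the hypotheses.* We quote these results in the generality in which [LPV] uses them. As in [W] and [LPV], no congruence is imposed on $k$ in (Q4). Wang also lists the standing condition $\#(\mathbf F_p^\times)^{k-1}>5$, which can fail only if $p-1$ divides $4(k-1)$. It is omitted in [LPV], and our arguments do not use it. A reader who wants Wang's hypotheses literally should add it to both papers.

## 3. Local conditions

The determinant $V\times V\to F(1)$ gives local Tate pairings. For global classes $x,y$ we have
$$\sum_v\langle x,y\rangle_v=0. \tag{1}$$

Suppose $v$ is admissible, or $v\mid N^-$ and $V$ is unramified at $v$. Then the norm of $v$ is not $1$ modulo $p$, and over $K_v$ we have $V=V^+\oplus F$ with $V^+=F(1)$. So $H^1(K_v,V)$ is a plane. It is the direct sum of the *ordinary line* $H^1(K_v,V^+)$ and the *unramified line* $H^1(K_v,F)$.

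At a Kolyvagin prime $\ell$, Frobenius has eigenvalues $1$ and $-1$. So each eigenspace $H^1(K_\ell,V)^\pm$ is a plane, in which the unramified classes form a line.

On all these planes the pairing is perfect and the unramified line is isotropic. Hence:

**(P)** *In each of these planes, a non-zero unramified class pairs non-trivially with exactly the ramified classes.*

Define $\mathcal L_v(T)$ to be the image of $H^1(K_v,V^+)$ in $H^1(K_v,V)$ in two cases: when $v\mid p$, and when $v\mid N^-T$ and $V$ is unramified at $v$. At all other places, let $\mathcal L_v(T)$ be the unramified subgroup. Every $\mathcal L_v(T)$ is isotropic. Let $\operatorname{Sel}(T)\subset H^1(K,V)$ be the Selmer group defined by these conditions.

**Lemma 1.** *Suppose there is no Tamagawa prime.*

1. *For indefinite $T$, the class $c_n(T)$ satisfies $\mathcal L_v(T)$ at every $v\nmid n$.*
2. *If $\operatorname{Sel}(T)=0$, then $T$ is definite and $\lambda_1(T)\neq0$.*

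*Proof.* Write $\Lambda=\Lambda_T$. Let $E/K_v$ be a finite unramified extension, with $E=K_v$ if $v\mid N^-T$. We claim that a class $c\in H^1(K_v,V)$ lies in $\mathcal L_v(T)$ if its restriction to $E$ is the reduction of some $z\in H^1_f(E,\Lambda)$.

Suppose $v\mid p$. Since $1-k/2<0$, we have $H^1_f(E,\Lambda^-\otimes\mathbf Q_p)=0$. Since $0<k/2-1<p-1$, inertia acts non-trivially on $V^-=V/V^+$. Therefore $H^1(E,\Lambda^-)$ is torsion-free, and $H^1(K_v,V^-)\to H^1(E,V^-)$ is injective. So $z$ dies in $H^1(E,\Lambda^-)$, and $c$ dies in $H^1(K_v,V^-)$, as required.

For $v\nmid p$ the class $z$ is torsion, because $H^0(E,\Lambda)=0$ by weights. If $v\mid N^-T$ and $V$ is unramified at $v$, then $H^1(K_v,\Lambda^-)=\operatorname{Hom}(G_{K_v},\mathcal O)$ is torsion-free. So again $c$ dies in $H^1(K_v,V^-)$.

At any remaining place, put
$$\Phi=H^1(I_v,\Lambda)_{\rm tors}=(\Lambda_{I_v})_{\rm tors}(-1).$$
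The restriction of $c$ to inertia is a Frobenius-invariant element of $\Phi/\varpi\Phi\subset H^1(I_v,V)$. If $\Lambda$ is unramified or $V$ is ramified at $v$, then $\Phi=0$. Otherwise $v$ lies above a prime $r\mid N^+$ at which $V$ is unramified. Then $\Phi$ is a quotient of $\Lambda^+(-1)$, on which Frobenius acts by $b_r$, and $b_r=-1$ because $r$ is not a Tamagawa prime. In all cases $c$ is unramified and $t_v=0$. This proves the claim.

Part 1 follows, since $H_n/K$ is unramified outside $n$ and the primes of $N^-T$ split completely in it.

For part 2, a $\varpi$-torsion element of $H^1_f(K,A_T)$ comes from a class in $H^1(K,V)$ that is everywhere locally the reduction of an element of $H^1_f(K_v,\Lambda)$. By the claim, this class lies in $\operatorname{Sel}(T)=0$. So $H^1_f(K,A_T)=0$, and $L_T\ne0$ by (Q4). For indefinite $T$ the root number of $f_T/K$ is $-1$, so $T$ is definite. Subtracting the two formulas in (Q4) gives
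$$2\operatorname{ord}_\varpi\Theta_T=\sum_{v\mid N^+}t_v=0.$$
Hence $\lambda_1(T)$, which is the reduction of $\Theta_T\sum_{\sigma\in\mathcal G_1}\sigma$, is non-zero. ∎

## 4. Choosing primes

The next lemma is the usual Chebotarev argument (compare [Mc] and [BD]), carried out for both kinds of primes at once.

**Lemma 2.** *Let $x_1,\dots,x_m\in H^1(K,V)$ be linearly independent eigenclasses, and let $J\subset\{1,\dots,m\}$. There are infinitely many Kolyvagin primes at which $x_j$ is non-zero exactly for $j\in J$. If $J$ has one element, there are also infinitely many such admissible primes.*

*The same holds if one class $x_j$ with $j\in J$ is allowed to lie in $H^1(K,V)\otimes\bar F$.*

*Proof.* For the last sentence, expand $x_j$ in an $F$-basis of $\bar F$. Some component is independent of the other classes. Replace $x_j$ by that component.

Let $G$ be the image of $G_{\mathbf Q}$ in $\mathrm{GL}(V)$. It is absolutely irreducible with trace field $F$, so it spans $M_2(F)$ over $\mathbf F_p$. Ramification at a prime of $N$ gives an element of order $p\ge7$. By Dickson's classification, after conjugation we have
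$$\mathrm{SL}_2(F')\subset G\subset\bar F^\times\mathrm{GL}_2(F')$$
for some finite field $F'$. In particular $-1\in G$.

Choose an element of $G$ whose determinant $a$ generates $\mathbf F_p^\times$. Its square lies in $\mathrm{GL}_2(F')$, so $\operatorname{diag}(a^2,1)\in G$. Note that $a^4\ne1$.

Put $L=K(V)$. Since $K$ ramifies at a prime not dividing $Np$, we have $\operatorname{Gal}(L/\mathbf Q)=G\times\operatorname{Gal}(K/\mathbf Q)$. Since $-1\in G$, we have $H^1(G,V)=0$. So the $x_j$ restrict to linearly independent homomorphisms $G_L\to V$. The image of
$$(x_1,\dots,x_m):G_L\to V^m$$
is stable under $G$, hence under $M_2(F)$. By independence it is all of $V^m$.

Let $\varepsilon_j$ be the sign of $x_j$. Represent $x_j$ by a cocycle on $G_{\mathbf Q}$, with values in $V$ if $\varepsilon_j=1$ and in the twist of $V$ by the character of $K$ if $\varepsilon_j=-1$. Given $g\in G$, choose $\gamma\in G_{\mathbf Q}\setminus G_K$ acting on $V$ as $g$. By multiplying $\gamma$ by an element of $G_L$, we can prescribe all the values $x_j(\gamma)$ freely.

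By Chebotarev, infinitely many primes have Frobenius $\gamma$ in the finite extension of $L$ cut out by the $x_j$. These primes are inert in $K$. At such a prime, $x_j$ vanishes if and only if
$$x_j(\gamma)\in(\varepsilon_jg-1)V.$$
So we obtain the required pattern as long as $\varepsilon_j$ is an eigenvalue of $g$ for each $j\in J$.

For Kolyvagin primes, let $g$ be the image of complex conjugation. For admissible primes and $J=\{j\}$, let $g=\varepsilon_j\operatorname{diag}(a^2,1)$. ∎

## 5. Proof of part (a)

Fix a basis $x_1,\dots,x_d$ of $\operatorname{Sel}(S)$ consisting of eigenclasses. By Lemma 2, choose admissible primes $q_1,\dots,q_d$ not dividing $S$ such that

$$x_i\text{ is non-zero at }q_j\iff i=j.$$

Put $S_i=Sq_1\cdots q_i$. The class $x_i$ is non-zero and unramified at $q_i$. At every other place it satisfies $\mathcal L_v(S_j)$, for all $j$.

**Step 1: $\operatorname{Sel}(S_d)=0$.** Let $s\in\operatorname{Sel}(S_d)$. In (1) for the pair $x_i,s$, only the term at $q_i$ can be non-zero, so that term is zero too. By (P), $s$ is unramified at $q_i$. It is also ordinary there, so it vanishes at $q_i$. Thus $s$ lies in $\operatorname{Sel}(S)$ and vanishes at every $q_i$, which forces $s=0$.

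By Lemma 1, $d$ is odd and $\lambda_1(S_d)\ne0$.

**Step 2: descent.** We show that for each odd $i\le d$ there is an $n$ such that

$$(\ast_i)\qquad \lambda_n(S_i)\ne0,\quad\text{and } x_1,\dots,x_{i-1}\text{ vanish at every prime dividing }n.$$

For $i=d$, take $n=1$. Now assume $(\ast_i)$ with $i\ge3$, and put
$$T=S_{i-1},\qquad x=x_{i-1},\qquad q=q_{i-1}.$$

By (R2), $c_n(T)$ is non-zero at $q_i$. It is therefore independent of $x_1,\dots,x_{i-1}$, which all vanish there. It has the sign of $x_i$, since both classes span the unramified line at $q_i$.

We first arrange that $c_n(T)$ and $x$ have opposite signs. If their signs agree, use Lemma 2 to choose a Kolyvagin prime $\ell'\nmid n$ at which $c_n(T)$ is non-zero and $x_1,\dots,x_{i-1}$ vanish. By (K1), $c_{n\ell'}(T)$ has the other sign. By (K2), it is ramified at $\ell'$, so it is again independent of $x_1,\dots,x_{i-1}$. Replace $n$ by $n\ell'$.

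Next, use Lemma 2 to choose a Kolyvagin prime $\ell\nmid n$ at which $c_n(T)$ and $x$ are non-zero and $x_1,\dots,x_{i-2}$ vanish. Put $c=c_{n\ell}(T)$, and consider the terms of (1) for the pair $x,c$.

- At $\ell$, the class $c$ is ramified by (K2) and has the sign of $x$ by (K1). The term is non-zero by (P).
- At the primes dividing $n$, the class $x$ vanishes, so the term is zero.
- At $v\nmid n\ell q$, both classes lie in $\mathcal L_v(T)$ by Lemma 1, so the term is zero.

Hence $\langle x,c\rangle_q\neq0$, and $c$ is ramified at $q$ by (P). Since $T=S_{i-2}\,q$, (R1) gives $\lambda_{n\ell}(S_{i-2})\ne0$. So $n\ell$ satisfies $(\ast_{i-2})$.

**Conclusion.** From $(\ast_1)$ we have $\lambda_n(Sq_1)\ne0$. By (R2), $c_n(S)\ne0$.

It remains to count primes. The step from $i$ to $i-2$ used one Kolyvagin prime if $x_{i-1}$ and $x_i$ have opposite signs, and two otherwise. Order the basis so that $\min(d^+,d^-)$ of the pairs $(x_2,x_3),\dots,(x_{d-1},x_d)$ have opposite signs. Then the number of prime factors of $n$ is
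$$d-1-\min(d^+,d^-)=\max(d^+,d^-)-1.\qquad ∎$$

## 6. Proof of part (b)

This section does not use (Q4). Suppose $c_n(S)\neq0$. By Lemma 2 and (R2), we have $\lambda_n(T)\ne0$ for some definite $T=Sq$. We show that a Tamagawa prime forces $\lambda_n(T)=0$.

Let $B$ be the definite quaternion algebra of discriminant $N^-T$. A mod $p$ form of level $M$ is a function
$$\xi:B^\times\backslash\widehat B^\times/\widehat{\mathbf Q}^\times\to W=\operatorname{Sym}^{k-2}(\bar F^2)\otimes{\det}^{1-k/2}$$
such that $\xi(gu)=u_p^{-1}\xi(g)$ for all units $u$ of a completed Eichler order of level $M$.

Let $N_0$ be the product of the primes of $N^+$ at which $V$ is ramified. By level lowering and raising [Di, DT], $V$ arises from a newform of weight $k$ and level $N_0N^-T$. Let $\psi\neq0$ be the reduction of its transfer to $B$. Away from $N^+/N_0$, its residual eigenvalues equal those of $f_T$, because they are determined by $V$. Here we use that $r\not\equiv-1\pmod p$ whenever $r\mid N^-T$ and $V$ is unramified at $r$.

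For $r\mid N^+/N_0$, let $\delta_r$ be right translation by $\operatorname{diag}(1,r)\in\mathrm{GL}_2(\mathbf Q_r)$. Suppose $\xi\ne0$ has level prime to $r$ and eigenvalue $b_r(1+r)$ for the Hecke operator at $r$. The standard coset representatives give
$$U_r\xi=b_r(1+r)\xi-\delta_r\xi,\qquad U_r\delta_r\xi=r\xi .$$
Hence $U_r$ acts on $(1-b_r\delta_r)\xi$ by $b_r$.

This form is non-zero. Otherwise the line spanned by $\xi$ would be stable under $\mathrm{GL}_2(\mathbf Q_r)$, so $\xi$ would be invariant under $\mathrm{SL}_2(\mathbf Q_r)$. By strong approximation, $\xi$ would then take values in $W^{\mathrm{SL}_2(\mathbf F_p)}$, which is zero because $0<k-2<p$.

By multiplicity one, the reduced quaternionic form of $f_T$ is therefore a scalar multiple of
$$\prod_{r\mid N^+/N_0}(1-b_r\delta_r)\,\psi .$$
At $r\mid N^+$, a Gross point identifies $(K\otimes\mathbf Q_r)^\times$ with the diagonal torus. So $\delta_r$ acts on the Gross points of conductor $n$ through an element $\tau_r\in\mathcal G_n$. Up to a scalar, we obtain
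$$\lambda_n(T)=\prod_{r\mid N^+/N_0}(1-b_r\tau_r)\cdot\mathcal D_n\theta_n(\psi). \tag{2}$$

For $\ell\mid n$ we have $(\sigma_\ell-1)D_\ell=\ell+1-\sum_{i=0}^{\ell}\sigma_\ell^i$. This operator kills $\theta_n(\psi)$. Indeed, $p$ divides $\ell+1$, and by the norm relation the sum produces the Hecke eigenvalue $b_\ell\equiv0$. It follows that $\mathcal D_n\theta_n(\psi)$ is $\mathcal G_n$-invariant. A Tamagawa prime $r$ contributes the factor $1-\tau_r$ to (2), so $\lambda_n(T)=0$. ∎

**Tamagawa primes occur under (H).** Start with any $(f,\mathfrak p,K)$ satisfying (H). By the proof of Lemma 2, there is a prime $r\nmid Np$, split in $K$, whose Frobenius on $V$ is conjugate to $\operatorname{diag}(a^2,1)$. Level raising [DT] gives a congruent newform of level $Nr$. Since $r\not\equiv\pm1\pmod p$, this form satisfies (H) and has $b_r=+1$. So $r$ is a Tamagawa prime for it.
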